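\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Spec}{Spec}
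\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\tr}{tr}

\title[Split Moduli of Sheaves]{Frobenius Splitting of Moduli of Sheaves on Poisson Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a smooth projective rational surface $X$ in characteristic $p>0$ with an anticanonical curve that is a cycle of rational curves or an ordinary elliptic curve, let $M$ be a moduli space of semistable sheaves of positive rank on $X$. We show that $M$ is Frobenius split. There is no condition on $p$, the Chern classes or the polarization, and $M$ may be singular. All smooth projective toric surfaces are covered. The proof fixes the restriction of a sheaf to the anticanonical curve and writes the resulting symplectic form as a pullback from a Hilbert scheme of points.

We deduce that ample line bundles on $M$ have no higher cohomology, also for complex moduli spaces without strictly semistable points. The same method shows that a smooth projective moduli space of stable sheaves on a K3 surface, of positive rank and dimension, is split exactly when the surface is ordinary.
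\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and Summary}
\label{sec:intro}

Let $X$ be a smooth projective surface over an algebraically closed field $k$ of characteristic $p>0$. One can ask which moduli spaces attached to $X$ inherit a Frobenius splitting from it. Mehta--Ramanathan \cite{MRn} introduced splittings and used them to prove vanishing theorems for Schubert varieties. Mehta--Ramadas \cite{MRd} split the moduli spaces of rank two parabolic bundles on a general curve for $p\geq5$, and Sun--Zhou \cite{SZ} treated higher rank when $p$ is large compared with the rank. For surfaces, Kumar--Thomsen \cite{KT} proved that the Hilbert schemes of points on a split surface are split; see also \cite[Chapter 7]{BK}. These are moduli spaces of sheaves of rank one. Langer \cite{La1,La2} constructed the moduli spaces of every rank in positive characteristic. To our knowledge the splitting question has remained open for them, even on toric surfaces.

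The proof in rank one passes through the symmetric product of $X$, and higher rank offers no model of this kind. It does offer a Poisson structure, found by Mukai \cite{Mu} for K3 and abelian surfaces and by Tyurin \cite{Ty} and Bottacin \cite{Bo} for surfaces with an anticanonical curve $D$. We obtain a splitting from its Pfaffian.

The argument runs as follows. A rational volume form on a smooth variety defines a splitting if it has no zeros and is fixed by the Cartier operator. When the Poisson structure is generically nondegenerate, the inverse of its Pfaffian is a volume form without zeros, so the issue is to compute its image under the Cartier operator. The simplest case shows what to expect.

\begin{example}
\label{ex:intro}
Take $X=\bP^2$ with $D$ the coordinate triangle, so that $\Omega=d\log x\wedge d\log y$ has polar divisor $D$. On the Hilbert scheme of $n$ points the symplectic form and its volume form are
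\[
\sum_{j=1}^n d\log x_j\wedge d\log y_j
\qquad\text{and}\qquad
\bigwedge_{j=1}^n d\log x_j\wedge d\log y_j.
\]
Both are logarithmic, so both are fixed by the Cartier operator.
\end{example}

A sheaf of rank $r$ does not come with a set of points. We produce one as the locus where $r-1$ sections become dependent. If the sections are held fixed along $D$, the symplectic form turns out to be the sum of the pullbacks of $\Omega$ from these points. There may be many more points than a coordinate system requires, but the Cartier operator does not need coordinates.

Our main result is the following.

\vskip0.1in
\noindent{\bf Main Theorem.} (See Theorem \ref{thm:main}.)
\emph{Let $X$ be rational, and suppose $|-K_X|$ contains a cycle of rational curves or an ordinary elliptic curve. Then every moduli space of Gieseker semistable sheaves of positive rank on $X$ is Frobenius split.}
\vskip0.1in

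The Poisson structure is often degenerate, and the moduli space is often singular. We remove both difficulties by blowing up points of $D$ and modifying the sheaves there. On a K3 surface no modification is needed, and there is a converse.

\vskip0.1in
\noindent{\bf Theorem.} (See Theorem \ref{thm:k3}.)
\emph{A projective moduli space of stable sheaves on a K3 surface, of positive rank and positive dimension, is Frobenius split if and only if the surface is ordinary.}
\vskip0.1in

Splitting implies that ample line bundles have no higher cohomology. By reduction modulo $p$ this carries over to smooth complex moduli spaces, with no assumption that $-K_X$ is nef. We also find that the degeneracy divisor of a generically nondegenerate Poisson structure is reduced and log canonical --- see Corollary \ref{cor:complex}.

\begin{remark}
Over $\bC$, two-forms induced by families of zero-cycles go back to Mumford \cite{Mum} and Beauville \cite{Be}, and their relation to Mukai's form through the second Chern class is known; see O'Grady \cite{OG}. Zeros of a section also serve as separated variables for integrable systems, as in Hurtubise \cite{Hu}. Proposition \ref{prop:pullback} is a version of these ideas relative to $D$, valid in every characteristic. Parabolic structures were already used for splitting questions in \cite{MRd}.
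\end{remark}

\begin{remark}
We do not treat sheaves of rank zero or irregular surfaces. We also need the splitting of $X$ to come from an anticanonical section, which \cite{KT} does not require in rank one.
\end{remark}

Section \ref{sec:setup} collects the background, and Section \ref{sec:main} states the theorem and lists the steps of the proof. Section \ref{sec:cycles} computes the symplectic form. Section \ref{sec:pfaffian} splits moduli of simple sheaves, and Section \ref{sec:hecke} descends the splitting to semistable sheaves. Section \ref{sec:conseq} draws the consequences and Section \ref{sec:examples} gives examples. The appendix constructs the bundles on $D$ that we need.

\section{Set-up and Background}
\label{sec:setup}

\subsection{Splittings and the Cartier Operator}

A \emph{Frobenius splitting} of a scheme or algebraic space $Y$ over $k$ is an additive map of sheaves $\sigma:\cO_Y\to\cO_Y$ with $\sigma(f^ph)=f\sigma(h)$ and $\sigma(1)=1$. If $\psi:Y\to M$ satisfies $\psi_*\cO_Y=\cO_M$, then $\psi_*\sigma$ is a splitting of $M$.

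On a smooth variety the Cartier operator $C$ sends closed forms to forms, and regular forms to regular forms. It is additive and multiplicative, commutes with pullback, fixes $d\log f$, and satisfies $C(f^p\alpha)=fC(\alpha)$. See \cite[Section 1.3]{BK} for this and for the following criterion.

\begin{lemma}
\label{lem:criterion}
Let $Y$ be a smooth variety and $\Theta$ a nonzero rational top form with $C\Theta=\Theta$. Suppose $\Theta^{-1}$ is a regular section of $K_Y^{-1}$, with zero divisor $\Delta$. Then $\sigma(f)=C(f\Theta)/\Theta$ is a splitting of $Y$, and it extends to a map $\cO_Y((p-1)\Delta)\to\cO_Y$.
\end{lemma}

\begin{proof}
Locally $\Theta=\theta/g$, where $\theta$ generates $K_Y$ and $g$ is an equation of $\Delta$. Then $\sigma(f)=C(fg^{p-1}\theta)/\theta$, which is regular whenever $fg^{p-1}$ is. Also $\sigma(1)=1$.
\end{proof}

For a two-form $\omega=\sum_{i<j}\omega_{ij}e_i\wedge e_j$ put
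\[
\omega^{[n]}=\sum_{|I|=2n}\Pf(\omega_I)\,e_I,
\]
where $\omega_I$ is the principal submatrix indexed by $I$. In characteristic zero this is $\omega^n/n!$. It does not depend on the basis and commutes with pullback. If each $\beta_j$ is a wedge of two one-forms, then
\begin{equation}
\label{eq:divided}
\Bigl(\sum_j\beta_j\Bigr)^{[n]}=\sum_{j_1<\dots<j_n}\beta_{j_1}\wedge\dots\wedge\beta_{j_n}.
\end{equation}
These are polynomial identities with integer coefficients, so they hold in every characteristic.

\subsection{The Surface}
\label{subsec:surface}

Fix a nonzero section $s\in H^0(X,K_X^{-1})$. Let $D$ be its divisor and $\Omega=s^{-1}$. We use $s$ to identify $K_X$ with $\cO_X(-D)$. There are two cases.
\begin{itemize}
\item \emph{The rational case.} $X$ is rational, and $D$ is an ordinary elliptic curve or a cycle of rational curves. An irreducible rational curve with one node counts as a cycle. Then $H^0(\cO_D)=k$ and the dualizing sheaf of $D$ is trivial.
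\item \emph{The K3 case.} $X$ is a K3 surface and $D=0$. All conditions ``along $D$'' are then empty.
\end{itemize}
In both cases $H^1(\cO_X)=0$. So a family of line bundles on $X$ is constant, locally on the base.

The operator $C$ preserves the line $H^0(K_X(D))=k\Omega$. After rescaling $s$ we may therefore assume
\begin{equation}
\label{eq:lambda}
C\Omega=\lambda\Omega,\qquad\lambda\in\{0,1\}.
\end{equation}
A K3 surface is \emph{ordinary} when $\lambda=1$. In the rational case $\lambda=1$ always. Indeed, at a node of $D$ we have $\Omega=f\,d\log x\wedge d\log y$ in formal coordinates, with $f(0)\neq0$, and $C$ replaces the constant term of $f$ by its $p$th root. If $D$ is smooth, $C$ commutes with the residue along $D$, and it does not kill the regular one-form of an ordinary elliptic curve.

\subsection{Simple Sheaves and the Poisson Structure}

A sheaf $F$ is \emph{simple} if $\End F=k$. Simple torsion-free sheaves on $X$ form an algebraic space $\Spl(X)$, which carries a universal sheaf \'etale locally \cite{AK}. Its tangent space at $F$ is $\Ext^1(F,F)$.

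This space is smooth. In the rational case a map $F\to F(-D)$ is a scalar vanishing on $D$, so it is zero, and $\Ext^2(F,F)=0$ by Serre duality. In the K3 case the trace identifies $\Ext^2(F,F)$ with $H^2(\cO_X)$ and takes the obstruction for $F$ to the obstruction for $\det F$, which vanishes; see \cite{Mu} and \cite[Theorem 4.5.3]{HL}.

Write $\tr:\Ext^2(F,F\otimes K_X)\to k$ for the Serre trace. It identifies the cotangent space with $\Ext^1(F,F\otimes K_X)$. Multiplication by $s$ is then a map of vector bundles on $\Spl(X)$,
\[
\pi:T^*\to T,\qquad \pi_F:\Ext^1(F,F\otimes K_X)\to\Ext^1(F,F).
\]
This is the Poisson structure of \cite{Ty,Bo}. We use only that it is algebraic.

Suppose we are in the rational case and $F$ is locally free along $D$, with $V=F|_D$. Applying $\Hom(F,-)$ to $0\to F(-D)\to F\to V\to0$ gives the exact sequence
\begin{equation}
\label{eq:les}
0\to k\to\End V\to\Ext^1(F,F\otimes K_X)\xrightarrow{\pi_F}\Ext^1(F,F)\to\Ext^1_D(V,V)\to k\to0.
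\end{equation}
The last map is Serre dual to $k\to\End V$. So it is the trace map to $H^1(\cO_D)\cong k$. In particular, $\pi_F$ is invertible exactly when $V$ is simple.

\begin{definition}
Let $\Spl^\circ(X)\subset\Spl(X)$ be the open subspace of sheaves that are locally free along $D$ and have simple restriction to $D$. Let $\omega=\pi^{-1}$ on $\Spl^\circ(X)$.
\end{definition}

Explicitly, let $\cE$ be a family in $\Spl^\circ(X)$ over a smooth variety $Y$, and let $\kappa_a\in\Ext^1(F,F)$ be the Kodaira--Spencer class of a tangent vector $a$. The pullback of $\omega$ to $Y$ is the bilinear form
\begin{equation}
\label{eq:omega}
\omega_\cE(a,b)=\tr(\wt\kappa_a\circ\kappa_b),\qquad \wt\kappa_a=\pi_F^{-1}\kappa_a.
\end{equation}
It is unchanged when $\cE$ is tensored with a line bundle on $X$.

\subsection{Semistable Sheaves}

Fix an ample divisor $H$ and invariants $v=(r,c_1,\chi)$ with $r\geq1$. By \cite{La1,La2} there is a projective moduli scheme $M=M_H(v)$ of Gieseker semistable sheaves. It is the good quotient $\varpi:R\to M$ of an open subscheme $R$ of a Quot scheme by a group $G=\mathrm{GL}_N$. Thus $[R/G]$ is the stack of semistable sheaves and $\cO_M=(\varpi_*\cO_R)^G$.

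In the rational case $H\cdot D>0$, so
\begin{equation}
\label{eq:slope}
\Hom(E,E(-D))=0\quad\text{for every slope semistable }E.
\end{equation}
Hence $\Ext^2(E,E)=0$ on $R$, and $R$ is smooth of pure dimension $N^2-\chi(E,E)$.

\section{Splitting the Moduli Space}
\label{sec:main}

We can now state the main result precisely.

\begin{theorem}
\label{thm:main}
Let $X$ be a smooth projective rational surface over an algebraically closed field of characteristic $p>0$. Suppose $|-K_X|$ contains a cycle of rational curves or an ordinary elliptic curve. Then $M_H(v)$ is Frobenius split for every ample $H$ and every $v$ of positive rank.
\end{theorem}

The proof has three steps, one in each of the next three sections.
\begin{itemize}
\item On $\Spl^\circ(X)$, the form $\omega$ is locally a pullback from a Hilbert scheme of $X\setminus D$. So each $\omega^{[n]}$ is fixed by $C$.
\item Any open subspace $\cS\subset\Spl(X)$ in which $\Spl^\circ(X)\cap\cS$ is dense is therefore split. Density holds under a congruence on the degrees along $D$.
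\item On a suitable blow-up $\wt X$ there is such an $\cS\subset\Spl(\wt X)$ with a morphism $\psi:\cS\to M$ satisfying $\psi_*\cO_\cS=\cO_M$.
\end{itemize}

\section{The Symplectic Form via Zero-Cycles}
\label{sec:cycles}

\subsection{Fixing the Boundary}

We first show that the restriction to $D$ is constant in families in $\Spl^\circ(X)$. This subsection concerns the rational case.

\begin{lemma}
\label{lem:traceless}
Let $B'\to B$ be a surjection of local Artin $k$-algebras with one-dimensional kernel. Let $W_1,W_2$ be deformations over $B'$ of a vector bundle $V$ on $D$, both with constant determinant. Let $\phi$ be an isomorphism between their reductions to $B$, equal to the identity on $V$. Then the obstruction in $\Ext^1_D(V,V)$ to extending $\phi$ has trace zero.
\end{lemma}

\begin{proof}
The trace is the obstruction to extending $\det\phi$. Since $H^0(\cO_D)=k$, the map $\det\phi$ is multiplication by a unit of $B$, and this lifts to $B'$.
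\end{proof}

\begin{lemma}
\label{lem:constant}
Let $\cE$ be a family in $\Spl^\circ(X)$ over a smooth variety $Y$. Let $y\in Y$ be a closed point and $V=\cE_y|_D$. Then $\cE|_{D\times Y}\cong V\boxtimes\cO_Y$ over a neighborhood of $y$.
\end{lemma}

\begin{proof}
Since $V$ is simple, the trace is injective on $\Ext^1_D(V,V)$. The determinant of $\cE$ is constant near $y$. By Lemma \ref{lem:traceless}, the identity of $V$ extends to compatible isomorphisms over all infinitesimal neighborhoods of $y$. By the theorem on formal functions, it extends to a homomorphism $V\boxtimes\cO_Y\to\cE|_{D\times Y}$ near $y$. This is an isomorphism after shrinking $Y$.
\end{proof}

\subsection{Rank One}

The Hilbert scheme $\Hilb^\ell(X\setminus D)$ is smooth and irreducible \cite{Fo}. Its ideal sheaves form a family in $\Spl^\circ(X)$. Write $\omega_\ell$ for the associated form.

\begin{lemma}
\label{lem:hilb}
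On ordered $\ell$-tuples of distinct points, $\omega_\ell$ pulls back to $\pm\sum_j\mathrm{pr}_j^*\Omega$. Consequently $\omega_\ell$ is alternating, and for each $n\geq1$ the form $\omega_\ell^{[n]}$ is closed with $C\omega_\ell^{[n]}=\lambda\omega_\ell^{[n]}$.
\end{lemma}

\begin{proof}
Let $Z=\{z_1,\dots,z_\ell\}$ have ideal $I$, and let $\delta\in\Ext^1(\cO_Z,I)$ be the class of $0\to I\to\cO_X\to\cO_Z\to0$. A tangent vector $a=(a_j)$ is a map $\nu_a:I\to\cO_Z$. Up to sign, its Kodaira--Spencer classes for $I$ and $\cO_Z$ are $\delta\nu_a$ and $\nu_a\delta$. Since $s$ is invertible on $Z$, we have $\wt\kappa_a=\pm\delta s^{-1}\nu_a$. By cyclicity of the trace,
\[
\omega_\ell(a,b)=\pm\tr\bigl(s^{-1}(\nu_a\delta)(\nu_b\delta)\bigr).
\]
Now $\Ext^*(\cO_z,\cO_z)$ is the exterior algebra on $T_zX$, and the trace is the pairing of $\Lambda^2T_zX$ with $K_X$ at $z$. This gives $\pm\sum_j\Omega(a_j,b_j)$.

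The remaining claims may be checked after pullback to ordered tuples, since that map is \'etale with dense image. There they follow from \eqref{eq:divided}, \eqref{eq:lambda} and the multiplicativity of $C$.
\end{proof}

\subsection{Higher Rank}

\begin{proposition}
\label{prop:pullback}
Let $\cE$ be a family in $\Spl^\circ(X)$ over a smooth variety $Y$, and let $y\in Y$ be a closed point. After shrinking $Y$ around $y$, there is a morphism $g:Y\to\Hilb^\ell(X\setminus D)$, for some $\ell$, with
\[
\omega_\cE=g^*\omega_\ell.
\]
\end{proposition}

\begin{proof}
Put $E=\cE_y$ and $V=E|_D$, and let $r$ be the rank. Fix an isomorphism $\cE|_{D\times Y}\cong V\boxtimes\cO_Y$ as in Lemma \ref{lem:constant}. After twisting, we may assume that $V$ and $E(-D)$ are globally generated and that $E(-D)$ has no higher cohomology. Put $A=\cO_X^{r-1}$.

\smallskip\noindent\emph{Step 1: sections of $E$.}
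Matrices of size $r\times(r-1)$ drop rank in codimension two. So a general map $\alpha_D:A|_D\to V$ is the inclusion of a subbundle. Its lifts $\alpha:A\to E$ form an affine space under $H^0(E(-D))^{r-1}$, and the sections of $E(-D)$ generate $E$ away from $D$. By the same count, a general lift is the inclusion of a subbundle outside a finite subset of $X\setminus D$.

The cokernel $Q$ of such a lift is torsion-free. Indeed, its torsion subsheaf $T$ has finite length, so $\Ext^1(T,A)=0$. Hence $T$ lifts to a subsheaf of $E$, and must vanish.

\smallskip\noindent\emph{Step 2: the map $g$.}
By cohomology and base change, $\alpha$ extends near $y$ to a map $A\boxtimes\cO_Y\to\cE$ whose restriction to $D\times Y$ is the \emph{constant} map $\alpha_D$. After shrinking $Y$, its cokernel $\cQ$ is a flat family of torsion-free sheaves of rank one, locally free along $D$. Such a family is a line bundle tensored with a flat family of ideal sheaves of finite subschemes; see \cite[Example 4.3.6]{HL}. The line bundle is constant after shrinking again, and the subschemes avoid $D$. This defines $g$, and $\omega_\cQ=g^*\omega_\ell$.

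\smallskip\noindent\emph{Step 3: tangent vectors.}
It remains to prove $\omega_\cE=\omega_\cQ$ at each closed point of $Y$. Write $q:E\to Q$ for the quotient map at that point. A tangent vector $a$ gives a deformation $E_\epsilon$ over $k[\epsilon]$. As an $\cO_X$-module it is an extension of $E$ by $E$, of class $\kappa_a^E$.

Our trivialization along $D$ gives $E_\epsilon|_D=V\oplus\epsilon V$. Let $E'$ be the kernel of the projection $E_\epsilon\to\epsilon V$. Then
\[
0\to E(-D)\to E'\to E\to0
\]
is exact, and its pushout along $E(-D)\to E$ is $E_\epsilon$. So its class is $\wt\kappa_a^E$.

The deformed sections give an $\cO_X$-linear map $A\to E_\epsilon$. It lands in $E'$, because the sections are constant on $D$. So $E'/A$ is an extension of $Q$ by $E(-D)$; call its class
\[
\mu_a\in\Ext^1(Q,E\otimes K_X).
\]
Its pullback along $q$ is $E'$. Its pushout along $E(-D)\to E\to Q$ is $E_\epsilon/(A\oplus\epsilon A)$, the deformation of $Q$. Since $\pi_Q$ is invertible, we conclude that
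\[
\wt\kappa_a^E=\mu_a\circ q,\qquad\wt\kappa_a^Q=q\circ\mu_a.
\]

\smallskip\noindent\emph{Step 4: the trace.}
By \eqref{eq:omega} and cyclicity of the trace,
\[
\omega_\cE(a,b)=\tr(\mu_a\circ q\circ s\mu_b\circ q)=\tr(q\circ\mu_a\circ q\circ s\mu_b)=\omega_\cQ(a,b).\qedhere
\]
\end{proof}

Divided powers and the Cartier operator both commute with pullback, so Lemma \ref{lem:hilb} gives the following.

\begin{corollary}
\label{cor:cartier}
The form $\omega$ on $\Spl^\circ(X)$ is alternating. For every $n\geq1$ the form $\omega^{[n]}$ is closed, and $C\omega^{[n]}=\lambda\omega^{[n]}$.
\end{corollary}

\section{Splitting via the Pfaffian}
\label{sec:pfaffian}

\subsection{The Splitting}

\begin{proposition}
\label{prop:split}
Suppose $\lambda=1$. Let $\cS\subset\Spl(X)$ be an open subspace in which $\cS\cap\Spl^\circ(X)$ is dense. Then $\pi$ is alternating on $\cS$, and its Pfaffian defines a splitting of $\cS$ as in Lemma \ref{lem:criterion}.
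\end{proposition}

\begin{proof}
Let $Y\to\cS$ be a connected \'etale chart. On a dense open subset of $Y$, the form $\omega=\pi^{-1}$ is alternating and nondegenerate. So $\pi$ is alternating and $Y$ has even dimension $2n$. If $n=0$ there is nothing to prove.

Otherwise put $\Theta=\omega^{[n]}$. Its inverse is the Pfaffian of $\pi$, up to sign, and is therefore a regular section of $K_Y^{-1}$. By Corollary \ref{cor:cartier} we have $C\Theta=\Theta$, so Lemma \ref{lem:criterion} splits $Y$. The form $\Theta$ and the operator $C$ are compatible with \'etale maps of charts. So these splittings glue.
\end{proof}

\subsection{Density}

From here to the end of Section \ref{sec:hecke} we are in the rational case.

\begin{lemma}
\label{lem:move}
Every torsion-free sheaf $E$ on $X$ belongs to a flat family, over an irreducible base, whose general member is locally free along $D$.
\end{lemma}

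\begin{proof}
The sheaf $E$ is the kernel of a surjection $E^{\vee\vee}\to\bigoplus T_x$, where $T_x$ has finite length and is supported at $x$. Near each $x\in D$ that occurs, choose a trivialization of $E^{\vee\vee}$ and \'etale coordinates. These identify the formal neighborhood of $x$, together with the bundle, with that of any nearby point $x'$. Transport the quotient $T_x$ to $x'$. The kernels form a flat family, and general points $x'$ lie off $D$.
\end{proof}

\begin{lemma}
\label{lem:dense}
Let $F\in\Spl(X)$ have rank $r$. Suppose $D$ carries a simple vector bundle $V'$ of rank $r$ with determinant $(\det F)|_D$. Then $F$ lies in the closure of $\Spl^\circ(X)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:move} we may assume that $F$ is locally free along $D$. Put $V=F|_D$. After a common twist, $V$ and $V'$ are globally generated. Each then has a trivial subbundle of rank $r-1$, so both are extensions of the same line bundle $L$ by $\cO_D^{r-1}$. The line in $\Ext^1_D(L,\cO_D^{r-1})$ through their classes gives a family $V_t$ with constant determinant, with $V_0=V$ and with simple general member.

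We lift this family to $X$, order by order in $t$. Suppose $F_j$ is a deformation of $F$ over $k[t]/t^{j+1}$, with an isomorphism between its restriction to $D$ and the truncation of $V_t$. Since $\Ext^2(F,F)=0$, it extends to the next order. The restriction of this extension differs from the truncation of $V_t$ by a class in $\Ext^1_D(V,V)$, which has trace zero by Lemma \ref{lem:traceless}. By \eqref{eq:les} the class comes from $\Ext^1(F,F)$, so we can correct the extension to remove it.

Grothendieck's existence theorem now gives a deformation of $F$ over $k[[t]]$ that restricts to $V_t$. Its generic point lies in $\Spl^\circ(X)$.
\end{proof}

Number the components of $D$ as $D_1,\dots,D_m$. Combining Proposition \ref{prop:split} and Lemma \ref{lem:dense} with Lemma \ref{lem:simple} of the appendix, we obtain:

\begin{corollary}
\label{cor:congruence}
Let $\cS\subset\Spl(X)$ be an open subspace of sheaves of rank $r$ whose first Chern classes satisfy
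\begin{equation}
\label{eq:congruence}
(c_1\cdot D_1,\dots,c_1\cdot D_m)\equiv(1,0,\dots,0)\pmod r.
\end{equation}
Then $\cS$ is Frobenius split.
\end{corollary}

\section{Descent via Hecke Modifications}
\label{sec:hecke}

\subsection{Sheaves on the Blow-up}

Let $S$ be a finite set of smooth points of $D$. Let $\beta:\wt X\to X$ be the blow-up of $S$, with exceptional curves $e_x$. The strict transform of $D$ is anticanonical and isomorphic to $D$, so $\wt X$ is again in the rational case.

A \emph{parabolic sheaf} will mean a torsion-free sheaf $E$ of rank $r$, locally free at $S$, with a one-dimensional quotient $E|_x\to L_x$ for each $x\in S$. Its \emph{Hecke modification} is
\[
\wt E=\ker\Bigl(\beta^*E\to\bigoplus_{x\in S}L_x\otimes\cO_{e_x}\Bigr),
\qquad c_1(\wt E)=\beta^*c_1(E)-\sum_{x\in S}e_x.
\]
We recall the following standard fact.

\begin{lemma}
\label{lem:hecke}
Hecke modification identifies the stack of parabolic sheaves with an open substack of the stack of torsion-free sheaves on $\wt X$. The endomorphisms of $\wt E$ are the endomorphisms of $E$ that preserve the kernel of each $E|_x\to L_x$.
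\end{lemma}

\begin{proof}
The question is local near one curve $e=e_x$. Restricting the defining sequence to $e$ gives $\wt E|_e\cong\cO_e(1)\oplus\cO_e^{r-1}$. This bundle has no self-extensions. So it is an open condition on a sheaf $F$ to be locally free near $e$ with this restriction.

Given such an $F$, let $F'$ be the kernel of $F\to F|_e/\cO_e(1)$. Then $F'|_e$ is an extension of $\cO_e(1)$ by $\cO_e(1)^{r-1}$, so $F'(e)$ is trivial on $e$. Since $H^1(\cO_e(j))=0$ for $j\geq0$, it is trivial on the formal neighborhood of $e$. Hence $F'(e)=\beta^*E$, with $E$ locally free at $x$. The inclusion $F\subset F'(e)$ has quotient $\cO_e$, which gives $L_x$.

This construction is functorial and inverts the modification. It also applies to families: the subbundle $\cO_e(1)$ is generated by $H^0(F|_e(-1))$, and all the groups $H^1$ involved vanish, so base change holds.
\end{proof}

\subsection{Choosing the Points}

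Return to $\varpi:R\to M$. For $x\in D$ let $R_x\subset R$ be the closed set of sheaves that are not locally free at $x$.

\begin{lemma}
\label{lem:codim}
For all but finitely many $x\in D$, the set $R_x$ has codimension at least two in $R$.
\end{lemma}

\begin{proof}
The sets $R_x$ are the fibers over $D$ of a closed subset $W\subset R\times D$. The projection $W\to R$ has finite fibers. Semistability is an open condition, so by Lemma \ref{lem:move} its image is nowhere dense. Hence $\dim W\leq\dim R-1$. A component of $W$ either lies over one point of $D$ or has fibers of dimension at most $\dim R-2$.
\end{proof}

Call a smooth point $x\in D$ \emph{good} if $R_x$ has codimension at least two. Say that a finite set $S$ of good points \emph{rigidifies} $E$ if $E$ is locally free at $S$ and some parabolic structure at $S$ has only scalar endomorphisms. This is an open condition on $E\in R$.

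\begin{lemma}
\label{lem:rigidify}
Every $E\in R$ is rigidified by a finite set of good points, which can be chosen disjoint from any given finite set.
\end{lemma}

\begin{proof}
Suppose some points and quotients have been chosen, and a non-scalar endomorphism $\phi$ preserves them. We claim that $\phi|_x$ is not a scalar for infinitely many $x\in D$ at which $E$ is locally free.

Suppose otherwise. The characteristic polynomial of $\phi$ on $E^{\vee\vee}$ has constant coefficients, so the scalars $\phi|_x$ all equal one number $c$. As $D$ is reduced, $\phi-c$ maps $E^{\vee\vee}$ to $E^{\vee\vee}(-D)$. But $E^{\vee\vee}$ is slope semistable, so $\phi=c$ by \eqref{eq:slope}. This contradiction proves the claim.

Choose a new good point where $\phi|_x$ is not a scalar, and a hyperplane in $E|_x$ that it does not preserve. The space of parabolic endomorphisms drops in dimension, so the process ends.
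\end{proof}

For a finite set $S$ of good points, let $R'\subset R$ be the open set of sheaves that are locally free at $S$. Let $P\to R'$ be the bundle of parabolic structures, with fiber $(\bP^{r-1})^S$. Let $P'\subset P$ be the open set where $\wt E$ is simple.

\begin{proposition}
\label{prop:points}
The set $S$ can be chosen so that $\wt E$ satisfies \eqref{eq:congruence} on $\wt X$ and $P\setminus P'$ has codimension at least two in $P$.
\end{proposition}

\begin{proof}
We first find a set $S_1$ that rigidifies every sheaf outside a closed subset of codimension two. Take the union of rigidifying sets for one sheaf in each component of $R$, choosing each sheaf to be locally free at the points already selected. The result rigidifies a dense open subset of $R$. The complement has finitely many components of codimension one. None of them lies in $R_x$ for a good point $x$. So on each we can pick a sheaf that is locally free at the points selected so far, and add a rigidifying set for it. Adding good points discards only subsets $R_x$ of codimension at least two. This gives $S_1$.

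Choose a second such set $S_2$, disjoint from $S_1$. Each point of $S$ on $D_i$ lowers the degree of $\wt E$ on that component by one. So we can enlarge $S_1\cup S_2$ to a set $S$ of good points for which \eqref{eq:congruence} holds.

Suppose $E\in R'$ is rigidified by both $S_1$ and $S_2$. If $\wt E$ is not simple, then the quotients at $S_1$ lie in a proper closed subset of $(\bP^{r-1})^{S_1}$, and likewise for $S_2$. So $P\setminus P'$ has codimension at least two in the fiber over $E$. The remaining sheaves have codimension at least two in $R'$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Choose $S$ as in Proposition \ref{prop:points}. By Lemma \ref{lem:hecke}, the stack $[P'/G]$ is an open substack of the stack of simple torsion-free sheaves on $\wt X$. It is therefore a $\mathbb G_m$-gerbe over an open subspace $\cS\subset\Spl(\wt X)$, and $\cS$ is split by Corollary \ref{cor:congruence}.

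The map $[P'/G]\to M$ factors through a morphism $\psi:\cS\to M$. For $U\subset M$ open, write a subscript $U$ for preimages. Then
\[
\Gamma(\cS_U,\cO)=\Gamma(P'_U,\cO)^G=\Gamma(P_U,\cO)^G=\Gamma(R'_U,\cO)^G=\Gamma(R_U,\cO)^G=\Gamma(U,\cO_M).
\]
The second and fourth equalities hold because $P$ and $R$ are smooth and the omitted sets have codimension at least two. The third holds because the fibers of $P\to R'$ are products of projective spaces. So $\psi_*\cO_\cS=\cO_M$, and the splitting of $\cS$ gives a splitting of $M$. \qed

\section{Consequences}
\label{sec:conseq}

Ample line bundles on a split projective scheme have no higher cohomology \cite[Theorem 1.2.8]{BK}. So Theorem \ref{thm:main} gives:

\begin{corollary}
\label{cor:vanishing}
In the setting of Theorem \ref{thm:main}, $H^i(M_H(v),L)=0$ for every ample line bundle $L$ and every $i>0$.
\end{corollary}

We turn to K3 surfaces.

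\begin{theorem}
\label{thm:k3}
Let $X$ be a K3 surface over $k$. Suppose $v$ has positive rank, every semistable sheaf with invariants $v$ is stable, and $M=M_H(v)$ has positive dimension. Then $M$ is Frobenius split if and only if $X$ is ordinary.
\end{theorem}

\begin{proof}
Here $M$ is an open subspace of $\Spl^\circ(X)=\Spl(X)$. If $\lambda=1$, apply Proposition \ref{prop:split}.

Suppose $\lambda=0$, and let $Y$ be a component of $M$, of dimension $2n>0$. The form $\Theta=\omega^{[n]}$ trivializes $K_Y$, and $C\Theta=0$ by Corollary \ref{cor:cartier}. By duality for the Frobenius morphism \cite[Section 1.3]{BK}, any splitting of $Y$ has the form $f\mapsto C(uf\Theta)/\Theta$ for a global function $u$. Since $Y$ is projective, $u$ is constant. So this map sends $1$ to $0$ and is not a splitting.
\end{proof}

Finally we pass to characteristic zero.

\begin{corollary}
\label{cor:complex}
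Let $X$ be a smooth complex projective rational surface with an anticanonical curve $D$ that is smooth or a cycle of rational curves. Let $M=M_H(v)$ have positive rank and no strictly semistable points.
\begin{enumerate}
\item We have $H^i(M,L)=0$ for every ample line bundle $L$ and every $i>0$.
\item Suppose the Poisson structure is generically nondegenerate on each component of $M$, and let $\Delta\in|-K_M|$ be the divisor of its Pfaffian. Then $(M,\Delta)$ is log canonical. In particular $\Delta$ is reduced.
\end{enumerate}
\end{corollary}

\begin{proof}
Spread out $X$, $s$ and $H$ over a finitely generated subring $B\subset\bC$, and form the relative moduli space \cite{La2}. The strictly semistable locus is closed and proper over $\Spec B$, so after shrinking it is empty. The quotient map from the Quot scheme is then a principal $\mathrm{PGL}_N$-bundle, and the moduli space commutes with base change. After enlarging $B$, it is smooth over $B$ and $L$ extends to a relatively ample line bundle.

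The closed points of $\Spec B$ at which $D$ reduces to a cycle or to an ordinary elliptic curve are dense. For a cycle this is clear, and for elliptic curves it is classical; see \cite{MS}. Part (1) follows from Corollary \ref{cor:vanishing} by semicontinuity.

For (2), shrink $\Spec B$ so that $\pi$ is generically nondegenerate on every component of every fiber. By Lemma \ref{lem:move} and \eqref{eq:les}, $\Spl^\circ$ is dense in those fibers. By Proposition \ref{prop:split} and Lemma \ref{lem:criterion}, the pair $(M,\Delta)$ is $F$-pure at a dense set of closed points of $\Spec B$. Such a pair is log canonical by Hara--Watanabe \cite[Theorem 3.7]{HW}.
\end{proof}

\section{Examples}
\label{sec:examples}

\subsection{Rank two and odd degree on the plane}

Let $X=\bP^2$ and let $D$ be an irreducible nodal cubic. Take $r=2$, $c_1=-1$ and $c_2\geq2$. The moduli space has dimension $2n=4c_2-4$. The degree along $D$ is odd, so \eqref{eq:congruence} holds without blowing up.

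For large $m$, a section of $E(m)$ that is held fixed along $D$ vanishes on a scheme of length $\ell=c_2+m(m-1)$. Where this scheme is reduced, write $\Omega_j$ for the pullback of $\Omega$ from its $j$th point. Proposition \ref{prop:pullback} and \eqref{eq:divided} give
\[
\omega=\pm\sum_{j=1}^{\ell}\Omega_j,\qquad
\Theta=\pm\sum_{j_1<\dots<j_n}\Omega_{j_1}\wedge\dots\wedge\Omega_{j_n}.
\]
The individual terms depend on the section, but the sum does not. Each term is fixed by $C$. Example \ref{ex:intro} has the same shape, with a single term.

\subsection{Rank two and even degree on the plane}

Now take $c_1=0$ and $c_2\geq2$. The dimension $4c_2-3$ is odd, so the Poisson structure is degenerate everywhere and has no Pfaffian. A Hecke modification at an odd number of points of $D$ makes both the degree along $D$ odd and the dimension even. The splitting of $M$ is pushed forward from this larger space, over the strictly semistable locus as well as the stable one.

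\subsection{Toric surfaces}

The boundary of a smooth projective toric surface is an anticanonical cycle. So Theorem \ref{thm:main} and Corollary \ref{cor:complex} apply to all such surfaces and all polarizations, however negative the boundary curves are. They also apply after any sequence of blow-ups at points of the cycle. For an ample determinant line bundle $L$ on a moduli space without strictly semistable points, the Euler characteristic $\chi(M,L)$ is therefore the dimension of a space of sections. These Euler characteristics are the K-theoretic Donaldson invariants studied in \cite{GNY}.

\appendix

\section{Simple Bundles on the Boundary}

For completeness we construct the bundles used in Corollary \ref{cor:congruence}. The construction is Atiyah's \cite{At}, and it works equally well on a cycle.

\begin{lemma}
\label{lem:simple}
Let $D$ be an elliptic curve or a cycle of rational curves. Let $L$ be a line bundle on $D$ of multidegree congruent to $(1,0,\dots,0)$ modulo $r$. Then there is a simple vector bundle of rank $r$ with determinant $L$.
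\end{lemma}

\begin{proof}
Choose a smooth point $x\in D$ on the first component. The group $\Pic^0(D)$ is divisible, so $L(-x)$ is an $r$th power. After tensoring with a line bundle, we may assume $L=\cO_D(x)$.

We construct simple bundles $V_i$ of rank $i$ and determinant $L$ with $\Hom(V_i,\cO_D)=0$, starting from $V_1=L$. Given $V_i$, Serre duality gives $H^1(V_i)=0$. Since $\chi(V_i)=1$, both $H^0(V_i)$ and $\Ext^1(V_i,\cO_D)$ are one-dimensional. Let
\[
0\to\cO_D\to V_{i+1}\to V_i\to0
\]
be the non-split extension. Applying $\Hom(-,\cO_D)$ shows that $\Hom(V_{i+1},\cO_D)=0$. So $H^0(V_{i+1})$ is one-dimensional, spanned by the given section.

An endomorphism of $V_{i+1}$ therefore preserves the subbundle $\cO_D$. After subtracting a scalar, it factors through a map $u:V_i\to V_{i+1}$. The composite of $u$ with the projection to $V_i$ is a scalar, which is zero because the extension does not split. So $u$ lands in $\cO_D$, and $u=0$. Hence $V_{i+1}$ is simple.
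\end{proof}

\end{document}
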